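# A short proof that Mok's Arthur packets for real unitary groups are the Adams–Barbasch–Vogan packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arancibia Robert and Mezo proved that the endoscopic and microlocal definitions of Arthur packets agree for real unitary groups. We give a short proof that treats all parameters at once. We show that the microlocal stable character is determined by its leading term and by the vanishing of its translates to very singular infinitesimal characters. Mok's character has both properties because its transfer is induced from a one-dimensional representation. No twisted sheaves or twisted Kazhdan–Lusztig theory are needed.

## 1. Introduction

Let $G$ be the quasisplit real unitary group in $N$ variables. Let $\psi$ be an Arthur parameter for $G$, with associated Langlands parameter $\phi_\psi$. Mok [Mok] defines a stable virtual character $\eta^{\rm Mok}_\psi$ of $G(\mathbb R)$ through its twisted endoscopic transfer to $\mathrm{GL}_N(\mathbb C)$. Adams, Barbasch and Vogan [ABV] define another, $\eta^{\rm ABV}_\psi$, through characteristic cycles. In each case the packet is the set of irreducible representations that occur.

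**Theorem A** (Arancibia Robert–Mezo [AM]). *For every Arthur parameter $\psi$ we have $\eta^{\rm Mok}_\psi=\eta^{\rm ABV}_\psi$. In particular $\Pi^{\rm Mok}_\psi=\Pi^{\rm ABV}_\psi$.*

The version for all $\mathrm U(p,q)$ and all endoscopic characters follows formally (§6).

### Previous work

The proof in [AM] follows [AAM], and it is the only complete proof I know. It has five main steps:

1. a duality between twisted characters and twisted perverse sheaves, proved with twisted Hecke algebras and Kazhdan–Lusztig–Vogan polynomials;
2. a twisted microlocal fixed-point formula;
3. a proof that ABV packets of $\mathrm{GL}_N(\mathbb C)$ are singletons;
4. a computation of the sign between the Atlas and Whittaker extensions;
5. a passage from regular to singular infinitesimal character.

The introduction of [AM] also sketches a second route: construct both packets by parabolic and cohomological induction and compare the results. Such constructions are substantial theorems, due to Mœglin–Renard [MR] for Mok's packets and to Adams–Ionov–Mason-Brown–Vogan [AIMV] for ABV packets.

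### What is new

Our proof uses none of the five steps and neither construction. It rests on a characterization of $\eta_\psi^{\rm ABV}$, which needs four definitions.

- For a Langlands parameter $\phi$, let $\eta_\phi$ be the sum of the standard modules of $G(\mathbb R)$ with parameter $\phi$.
- The restriction $\phi|_{\mathbb C^\times}$ is a sum of $N$ characters, with absolute values $|z|^{d_1},\dots,|z|^{d_N}$. Put $h(\phi)=\sum d_i^2$.
- For a nilpotent matrix $e$ put
$$q(e)=2\sum_{j\ge1} j\,\operatorname{rank}(e^j).$$
An infinitesimal character is a multiset $\lambda=\{x_1,\dots,x_N\}$ of complex numbers. Let $q(\lambda)$ be the maximum of $q(e)$ over the matrices with $e_{ji}=0$ unless $x_j-x_i$ is a positive integer.
- Let $\mathrm{St}$ be the standard representation of $G(\mathbb R)$. A *translate* of $\eta$ is obtained by applying, zero or more times, the operation "tensor with $\mathrm{St}$ and project to one infinitesimal character".

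**Theorem B.** *Let $\eta$ be a stable virtual character with the infinitesimal character of $\phi_\psi$. Suppose that*

*(i) $\eta-\eta_{\phi_\psi}$ is a linear combination of the $\eta_\phi$ with $h(\phi)<h(\phi_\psi)$;*

*(ii) the infinitesimal character $\mu$ of every nonzero translate of $\eta$ satisfies $q(\mu)\ge h(\phi_\psi)$.*

*Then $\eta=\eta_\psi^{\rm ABV}$.*

We check (i) and (ii) for $\eta^{\rm Mok}_\psi$ in §3. We prove Theorem B in §§4–5, using linear algebra on flags and finite-dimensional representations of $\mathfrak{sl}_2$.

### Credits

Determining an Arthur distribution by two opposing bounds is a strategy used for $p$-adic groups by Ciubotaru–Okada [CO] and by Cunningham–Hazeltine–Liu–Lo–Ray–Xu [C+], who trace it to work of Lo on general linear groups. Their second bound comes from Aubert duality and Fourier transform; here condition (ii) takes its place.

The link between conormal nilpotents and coherent continuation of stable characters appears in Barbasch–Trapa [BT], and convolution functors play a related role in [AIMV]. Lemma 2(b) is a form of Kempf's optimality inequality. Lemma 4 adapts an induction of Lusztig and Nakajima [Lu, Na] to the $\mathfrak{sl}_2$-actions on flag varieties of [Gi]. We prove both lemmas directly.

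## 2. Notation and quoted results

Virtual characters and functions have complex coefficients, induction is normalized, and $\mathbb N=\{0,1,2,\dots\}$.

Let $J$ be the antidiagonal matrix with entries $1,-1,1,\dots$. Then $G(\mathbb R)$ is the fixed group of $\theta(g)=J\,{}^t\bar g^{-1}J^{-1}$ in $\mathrm{GL}_N(\mathbb C)$. The L-group is $\mathrm{GL}_N(\mathbb C)\rtimes\langle\check\delta\rangle$, where $\check\delta$ has order two and acts by $g\mapsto J\,{}^tg^{-1}J^{-1}$.

For $c+c'\in\mathbb Z$ let $[c,c']$ be the character $z^c\bar z^{-c'}$ of $\mathbb C^\times$. A Langlands parameter of $G$ is determined by its restriction to $\mathbb C^\times$, which is its base change to $\mathrm{GL}_N(\mathbb C)$. By [Mok, Lemma 2.2.1], the restrictions that occur are
$$\phi(x,\sigma)=\bigoplus_{i=1}^N[x_i,x_{\sigma i}].$$
Here $\sigma$ is an involution of $\{1,\dots,N\}$, $x_i+x_{\sigma i}\in\mathbb Z$ for all $i$, and $x_i\in\frac{N-1}2+\mathbb Z$ when $\sigma i=i$. The infinitesimal character is $\{x_i\}$, and $d_i=\operatorname{Re}(x_i-x_{\sigma i})$.

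Call $(x,\sigma)$ *reduced* if the $x_i$ with $\sigma i=i$ are distinct. Every parameter has a reduced presentation, since two fixed points with equal $x_i$ can be joined into a transposition.

On $\mathbb C^\times\times \mathrm{SL}_2$ write $\psi=\bigoplus_{i=1}^r\omega_i\boxtimes\nu_{a_i}$, with $\omega_i$ a unitary character and $\nu_a$ irreducible of dimension $a$. The $i$-th summand contributes the exponents $a_i-1,a_i-3,\dots,1-a_i$ to $\phi_\psi$. Hence
$$h(\phi_\psi)=\sum_i\frac{a_i^3-a_i}3=q(e)\quad\text{for $e$ nilpotent with Jordan blocks }a_1,\dots,a_r.\tag{1}$$

We quote six results. Of these, (F2), (F3) and (F5) are textbook material. The other three belong to the foundations of the two definitions and are also used in [AM].

**(F1) Stable characters** [ABV, Lemmas 18.10, 18.11]. The $\eta_\phi$ form a basis of the stable virtual characters. Let $(x,\sigma)$ be reduced, with fixed entries $b_1>\dots>b_m$. By the construction of L-packets,
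$$\eta_{\phi(x,\sigma)}=\operatorname{Ind}\Big(\bigotimes_{i<\sigma i}[x_i,x_{\sigma i}]\otimes\Theta(b)\Big).$$
The Levi subgroup is $(\mathbb C^\times)^{(N-m)/2}\times G_m(\mathbb R)$, where $G_m$ is the quasisplit unitary group in $m$ variables. The character $\Theta(b)$ is the sum of the discrete series of $G_m(\mathbb R)$ with infinitesimal character $b$.

**(F2) Discrete series** [Kn, Ch. XII]. We have $\Theta(b)=\sum_w\Theta_w(b)$, summed over the words $w\in\{+,-\}^m$ with $\lceil m/2\rceil$ plus signs. With $\epsilon_i$ the $i$-th unit vector,
$$\Theta_w(b)\otimes\mathrm{St}=\sum_i\Theta_w(b+\epsilon_i).$$
If $b_i+1=b_{i-1}=c$, then $\Theta_w(b+\epsilon_i)$ denotes a limit of discrete series. It vanishes when $w_{i-1}=w_i$. The remaining limits satisfy the Hecht–Schmid identity
$$\Theta_{w'+-w''}(b+\epsilon_i)+\Theta_{w'-+w''}(b+\epsilon_i)=\operatorname{Ind}\big([c,c]\otimes\Theta_{w'w''}(b^\circ)\big),$$
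where $w'$ has length $i-2$ and $b^\circ$ is $b$ without $b_{i-1},b_i$.

**(F3) The group $\mathrm{GL}_N(\mathbb C)$.** Each $\phi=\bigoplus[c_i,c_i']$ has a standard module $I(\phi)$ with Langlands quotient $L(\phi)$. We call $\{c_i\}$ their infinitesimal character; it is the holomorphic half of the usual one. The quotient $L(\phi)$ occurs once in $I(\phi)$, and every other composition factor $L(\phi')$ has $h(\phi')<h(\phi)$ [BW, IV.4.13]. The representation $L(\phi_\psi)$ is induced from the character $\bigotimes\omega_i\circ\det$ of $\prod\mathrm{GL}_{a_i}(\mathbb C)$.

For $\theta$-stable $\phi$, let $\tilde I(\phi)$ be the twisted character of the Whittaker-normalized extension of $I(\phi)$ to $\mathrm{GL}_N(\mathbb C)\rtimes\langle\theta\rangle$. Let $\tilde L(\phi)$ be the twisted character of its Langlands quotient. The $\tilde L(\phi)$ are linearly independent.

**(F4) Twisted transfer.** The map $\operatorname{Trans}$ is the transpose of a correspondence $\tilde f\mapsto f$ of test functions [Sh]. The correspondence requires the stable orbital integral of $f$ at a strongly regular $\gamma$ to be a prescribed combination of the orbital integrals of $\tilde f$ at elements $g\rtimes\theta$ with $g\theta(g)$ conjugate to $\gamma$. On standard modules,
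$$\operatorname{Trans}(\eta_\phi)=\tilde I(\phi).$$
This is the tempered identity of Clozel and Mezo, extended by parabolic induction; see [AMR, (1.0.3), the section on unitary groups, and the appendix]. Mok's character is defined [Mok, Prop. 8.2.1] as the stable virtual character with
$$\operatorname{Trans}(\eta_\psi^{\rm Mok})=\tilde L(\phi_\psi).$$

**(F5) Constructible functions** [KS, Ch. IX; Ke]. For a constructible function $f$ on a smooth complex variety $X$, let $SS(f)\subset T^*X$ be the support of its characteristic cycle.

(a) Suppose an algebraic group acts on $X$ with finitely many orbits. For an orbit $S$, let $Z_S$ be the closure of its conormal bundle and $\mathrm{Eu}_S$ the local Euler obstruction of $\bar S$. Then $\mathrm{Eu}_S$ is $1$ on $S$, vanishes off $\bar S$, and has characteristic cycle $(-1)^{\dim S}[Z_S]$. The $\mathrm{Eu}_S$ form a basis of the invariant functions. Euler obstructions are compatible with products.

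(b) Let $\pi$ be a smooth proper map of smooth varieties, and let $\pi_*$ be integration along its fibres with respect to Euler characteristic. Then
$$SS(\pi^*f)\subset\{(z,d\pi_z^*\xi):(\pi z,\xi)\in SS(f)\},$$
$$SS(\pi_*f)\subset\{(\pi z,\xi):(z,d\pi_z^*\xi)\in SS(f)\}.$$

(c) The Euler integral of a torus-invariant function equals its integral over the fixed points.

**(F6) The ABV character.** Let $X_\lambda$ be the ABV parameter space. Its $\mathrm{GL}_N$-orbits $S_\phi$ correspond to the parameters with infinitesimal character $\lambda$. An irreducible representation $\pi(\xi)$ of $G(\mathbb R)$, with standard module $M(\xi)$, corresponds to an equivariant local system $\xi$ on an orbit $S_\xi$. It has rank one because the component groups are abelian.

Let $P(\xi)$ be the associated simple perverse sheaf and $C(\xi)$ the extension by zero. Let $\chi^{\rm mic}$ be the multiplicity of $Z_{S_{\phi_\psi}}$ in the characteristic cycle. Then
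$$(-1)^{\dim S_{\phi_\psi}}\eta_\psi^{\rm ABV}=\sum_\xi(-1)^{\dim S_\xi}\chi^{\rm mic}(P(\xi))\,\pi(\xi)=\sum_\xi\chi^{\rm mic}(C(\xi))\,M(\xi).$$
The first equality is the definition. The second is the formula by which [ABV, Theorems 1.24, 1.31] prove stability.

We restate (F6). The characteristic cycle of $C(\xi)$ is that of its stalkwise Euler characteristic, the indicator function of $S_\xi$. So the coefficient of $\eta_\phi$ in $\eta_\psi^{\rm ABV}$ is the coefficient of $\mathrm{Eu}_{S_{\phi_\psi}}$ in the indicator function of $S_\phi$. Pair stable characters with invariant functions by $\langle\eta_\phi,f\rangle=f(S_\phi)$. Then $\eta_\psi^{\rm ABV}$ is characterized by
$$\langle\eta_\psi^{\rm ABV},\mathrm{Eu}_{S_\phi}\rangle=\begin{cases}1&\phi=\phi_\psi,\\0&\phi\ne\phi_\psi.\end{cases}\tag{2}$$

## 3. Mok's character satisfies (i) and (ii)

**Proposition 1.** *The character $\eta_\psi^{\rm Mok}$ satisfies the hypotheses of Theorem B.*

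*Proof.* The twisted character of a finite-length representation is a linear combination of the twisted characters of its $\theta$-stable composition factors. So (F3) gives
$$\tilde I(\phi)=\tilde L(\phi)+\big(\text{a combination of }\tilde L(\phi')\text{ with }h(\phi')<h(\phi)\big),\tag{3}$$
where all terms have the same infinitesimal character. By (F1) and (F4), $\operatorname{Trans}$ is therefore injective and commutes with projection to an infinitesimal character. In particular $\eta_\psi^{\rm Mok}$ has the infinitesimal character of $\phi_\psi$.

(i) Write $\eta_\psi^{\rm Mok}=\sum n_\phi\eta_\phi$, so that $\tilde L(\phi_\psi)=\sum n_\phi\tilde I(\phi)$. Take any $\phi$ that maximizes $h$ subject to $n_\phi\neq0$. By (3), the coefficient of $\tilde L(\phi)$ on the right is $n_\phi$. Hence $\phi=\phi_\psi$ and $n_\phi=1$.

(ii) Let $\mathcal C$ be the set of composition factors of representations induced from irreducible finite-dimensional representations of $\prod\mathrm{GL}_{a_i}(\mathbb C)$. It contains $L(\phi_\psi)$. If $L\in\mathcal C$ and $W$ is finite-dimensional, then all composition factors of $L\otimes W$ lie in $\mathcal C$. This follows from $\operatorname{Ind}(\tau)\otimes W=\operatorname{Ind}(\tau\otimes W)$, on filtering $\tau\otimes W$ as a representation of the parabolic subgroup.

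Let $\mathcal T$ be the span of the twisted characters of the $\theta$-stable members of $\mathcal C$. Take $W=\mathbb C^N\otimes\mathbb C^N$, with $g$ acting by $g\otimes\theta(g)$ and $\theta$ exchanging the factors. Its twisted character is $\operatorname{tr}(g\theta(g))$, so multiplication by this function preserves $\mathcal T$.

If $\tilde f$ corresponds to $f$ in (F4), then $\operatorname{tr}(g\theta(g))\,\tilde f$ corresponds to $\operatorname{tr}(\gamma)\,f$. Thus
$$\operatorname{Trans}(\eta\otimes\mathrm{St})=\operatorname{tr}(g\theta(g))\cdot\operatorname{Trans}(\eta).$$
It follows that every translate of $\eta_\psi^{\rm Mok}$ transfers into $\mathcal T$. So the infinitesimal character $\mu$ of a nonzero translate is that of a member of $\mathcal C$.

The infinitesimal character of an irreducible finite-dimensional representation of $\mathrm{GL}_a(\mathbb C)$ consists of $a$ distinct numbers congruent modulo $\mathbb Z$. Hence $\mu$ is a union of $r$ such strings, of lengths $a_1,\dots,a_r$. Let $e$ move each basis vector one step up its string, and kill the top one. Then $e$ has Jordan blocks $a_1,\dots,a_r$, so $q(\mu)\ge q(e)=h(\phi_\psi)$ by (1). ∎

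## 4. The parameter space in terms of flags

By [ABV, Prop. 5.6], a Langlands parameter is a pair $(y,A)$ with $y=g\check\delta$, $A$ a semisimple matrix,
$$y^2=\exp(2\pi\sqrt{-1}A)\quad\text{and}\quad[A,\operatorname{Ad}(y)A]=0.$$
Its restriction to $\mathbb C^\times$ is $z^A\bar z^{\operatorname{Ad}(y)A}$. The space $X_\lambda$ [ABV, Def. 6.9] is obtained by letting $A$ have eigenvalues $\lambda$, dropping the second condition, and remembering only $y$ and the subspaces
$$F_c=\bigoplus_{n\in\mathbb N}\ker(A-c-n)\subset V=\mathbb C^N\qquad(c\in\mathbb C).$$

Encode $y$ by the nondegenerate bilinear form $B(v,w)={}^tv\,(gJ)^{-1}w$, and put $t=y^2$. Using ${}^tJ=(-1)^{N-1}J$ one finds, for any matrix $u$,
$$B(w,v)=(-1)^{N-1}B(v,tw),\qquad B(v,(\operatorname{Ad}(y)u)w)=-B(uv,w).\tag{4}$$
So $B$ pairs the $\zeta$- and $\zeta^{-1}$-eigenspaces of $t$, and has a prescribed symmetry on the $\pm1$-eigenspaces. Given $t$, all such forms are therefore equivalent under the centralizer $H$ of $t$.

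Fix the $t$ and $B$ coming from $\phi_\psi$, and let $K\subset H$ be the isometry group of $B$. From now on we consider only infinitesimal characters $\lambda$ with $\exp(2\pi\sqrt{-1}\lambda)$ conjugate to $t$. This class is closed under translation.

The exponents of $\phi_\psi$ are integers, and $d_i\equiv2\operatorname{Re}x_i \pmod{\mathbb Z}$. Hence **the exponents $d_i$ are integers for all parameters considered**.

Let $\mathcal F_\lambda$ be the variety of families $F=(F_c)$ arising from those $A$ with eigenvalues $\lambda$ and $\exp(2\pi\sqrt{-1}A)=t$. Such an $F$ is a decreasing flag in each eigenspace of $t$, with $\dim F_c/F_{c+1}$ equal to the multiplicity of $c$ in $\lambda$. Thus $\mathcal F_\lambda$ is a partial flag variety of $H$, and
$$X_\lambda=\mathrm{GL}_N\times_K\mathcal F_\lambda.$$
This bundle is locally a product. So in (2) we may regard $S_\phi$ as a $K$-orbit in $\mathcal F_\lambda$ and take Euler obstructions there.

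**Representatives of the orbits.** Given $(x,\sigma)$, there is a basis $v_1,\dots,v_N$ of $V$ with
$$tv_i=\exp(2\pi\sqrt{-1}x_i)v_i,\qquad B(v_i,v_j)\ne0\iff j=\sigma i.$$
Indeed, the conditions on $(x,\sigma)$ allow a form of this shape to satisfy the first equation of (4), and all such forms are equivalent. For $A=\operatorname{diag}(x_i)$, equation (4) gives $\operatorname{Ad}(y)A=-\operatorname{diag}(x_{\sigma i})$. Hence the flag
$$F(x)_c=\operatorname{span}\{v_i:x_i\in c+\mathbb N\}$$
lies in $S_{\phi(x,\sigma)}$. The same basis works for every element of $x+\mathbb Z^N$.

**Conormal vectors.** The trace form identifies $T_F^*\mathcal F_\lambda$ with
$$\mathfrak n(F)=\{e: eF_c\subset F_{c+1}\text{ for all }c\}.$$
The maximum of $q$ on $\mathfrak n(F)$ is $q(\lambda)$. The Lie algebra of $K$ is the fixed space of the involution $\operatorname{Ad}(y)$ of $\operatorname{Lie}H$. So $(F,e)$ is conormal to the orbit of $F$ exactly when $\operatorname{Ad}(y)e=-e$, that is, when
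$$B(ev,w)=B(v,ew)\quad\text{for all }v,w.\tag{5}$$

For an orbit $S$, let $q(S)$ be the maximum of $q(e)$ on $Z_S$. The group $K$ permutes the irreducible components of $Z_S$ transitively, so every nonempty $K$-stable open subset of $Z_S$ is dense. Ranks are lower semicontinuous, so $q(e)=q(S)$ on a dense open subset.

## 5. Proof of Theorem B

### Two inequalities

**Lemma 2.** *(a) If $S_{\phi'}\subset\bar S_\phi$ and $\phi'\ne\phi$, then $h(\phi')>h(\phi)$.*

*(b) $q(S_\phi)\le h(\phi)$.*

*Proof.* Write $\phi=\phi(x,\sigma)$.

(a) Let $r_{c,c'}(F)$ be the rank of $B$ on $F_c\times F_{c'}$. On $S_\phi$ it equals
$$\#\{i:x_i\in c+\mathbb N,\ x_{\sigma i}\in c'+\mathbb N\}.$$
Fix an integer $R_0\le\min\operatorname{Re}x_i$, and use only those $c,c'$ with real part at least $R_0$. These ranks determine $\phi$, because the multiplicity of $[c,c']$ is $r_{c,c'}-r_{c+1,c'}-r_{c,c'+1}+r_{c+1,c'+1}$. Ranks can only drop in the closure, so $\sum r_{c,c'}$ is strictly smaller on $S_{\phi'}$ than on $S_\phi$.

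Put $n_i=\lfloor\operatorname{Re}x_i\rfloor-R_0+1$. Then $\sum r_{c,c'}=\sum n_in_{\sigma i}$. Since $d_i$ is an integer, $d_i=n_i-n_{\sigma i}$. Hence
$$h(\phi)=2\sum_i n_i^2-2\sum_{c,c'}r_{c,c'}.$$
The first sum depends only on the infinitesimal character, which proves (a).

(b) Let $e$ be conormal at $F(x)$, and write $ev_i=\sum_je_{ji}v_j$. Suppose $e_{ji}\ne0$. Then $x_j-x_i\ge1$. Applying (5) to $v_i,v_{\sigma j}$ gives $e_{\sigma i,\sigma j}\neq0$, so also $x_{\sigma i}-x_{\sigma j}\ge1$. Adding, $d_j\ge d_i+2$.

Thus $e^j$ maps $\operatorname{span}\{v_i:d_i\ge s\}$ into $\operatorname{span}\{v_i:d_i\ge s+2j\}$, and
$$\operatorname{rank}e^j\le\#\{i:d_i<s\}+\#\{i:d_i\ge s+2j\}.$$
Adding the cases $s=-j$ and $s=1-j$ gives
$$2\operatorname{rank}e^j\le\#\{i:|d_i|\ge j\}+\#\{i:|d_i|>j\}.$$
Multiply by $j$ and sum over $j\ge 1$. Since $\sum_{j\le|d|}j+\sum_{j<|d|}j=d^2$, we get $q(e)\le h(\phi)$. ∎

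### Translation is integration over a projective space

Let $c\in\lambda$, and let $\lambda'$ be $\lambda$ with one copy of $c$ replaced by $c+1$. For $\eta$ of infinitesimal character $\lambda$, let $T_c\eta$ be the $\lambda'$-component of $\eta\otimes\mathrm{St}$.

For $F\in\mathcal F_\lambda$ and a line $\ell\subset F_c/F_{c+1}$, let $F^\ell\in\mathcal F_{\lambda'}$ be obtained by enlarging $F_{c+1}$ to the preimage of $\ell$. For a $K$-invariant function $f$ on $\mathcal F_{\lambda'}$ put
$$(E_cf)(F)=\int_{\ell\in\mathbb P(F_c/F_{c+1})}f(F^\ell)\,d\chi .$$

**Lemma 3.** *For stable $\eta$ we have $\langle T_c\eta,f\rangle=\langle\eta,E_cf\rangle$.*

*Proof.* We may take $\eta=\eta_{\phi(x,\sigma)}$ with $(x,\sigma)$ reduced. On the Levi subgroup in (F1), $\mathrm{St}$ is the sum of the standard representation of $G_m(\mathbb R)$ and the characters $[1,0]$ and $[0,1]$ of each factor $\mathbb C^\times$. So (F1), (F2) and induction in stages give
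$$\eta_{\phi(x,\sigma)}\otimes\mathrm{St}=\sum_{i=1}^N\eta_{\phi(x+\epsilon_i,\sigma)}.$$
When two fixed entries become equal, the Hecht–Schmid identity summed over $w$ joins them into a transposition, as (F1) requires. Therefore
$$\langle T_c\eta,f\rangle=\sum_{i:\,x_i=c}f(F(x+\epsilon_i)).$$

On the other side, $\langle\eta,E_cf\rangle=(E_cf)(F(x))$. Consider the torus of matrices $\operatorname{diag}(u_i)$ with $u_iu_{\sigma i}=1$ for all $i$, and $u_i=1$ when $\sigma i=i$. It lies in $K$ and fixes $F(x)$.

The $v_i$ with $x_i=c$ give a basis of $F(x)_c/F(x)_{c+1}$. At most one of these $i$ is fixed by $\sigma$, so the torus acts on them by distinct characters. Its fixed lines are therefore the $\mathbb Cv_i$. Since $F(x)^{\mathbb Cv_i}=F(x+\epsilon_i)$, (F5c) gives the same sum. ∎

### The $\mathfrak{sl}_2$ argument

For $e\in\mathfrak n(F)$, let $e_c:F_c/F_{c+1}\to F_{c+1}/F_{c+2}$ be the induced map.

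**Lemma 4.** *Let $S\subset\mathcal F_\lambda$ be an orbit, and suppose $e_c$ is injective at no point of $Z_S$. Then $\mathrm{Eu}_S$ is a linear combination of functions $E_c\mathrm{Eu}_{S'}$ with $S'\subset\mathcal F_{\lambda'}$ and $q(S')\le q(S)$.*

*Proof.* Let $n=\dim F_c/F_{c+2}$. For $0\le p\le n$, let $\mathcal F^p$ be the flag variety with $\dim F_{c+1}/F_{c+2}=p$ and with every subspace other than $F_{c+1}$ of the same dimension as in $\mathcal F_\lambda$. Let $\mathcal M^p$ be its space of $K$-invariant functions, and put $\mathcal M=\bigoplus\mathcal M^p$.

*Step 1: the action.* We have $E=E_c:\mathcal M^{p+1}\to\mathcal M^p$. Define $D:\mathcal M^{p-1}\to\mathcal M^p$ in the same way, by integrating over the hyperplanes of $F_{c+1}/F_{c+2}$.

Consider reaching a flag $F''\neq F$ from $F$ by enlarging $F_{c+1}$ by one dimension and then shrinking it, or in the opposite order. One order is possible exactly when the other is. The intermediate subspace is then unique: it is the sum, respectively the intersection, of $F_{c+1}$ and $F''_{c+1}$. For $F''=F$ the two sets of choices are projective spaces with Euler characteristics $n-p$ and $p$. Hence
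$$ED-DE=n-2p\quad\text{on }\mathcal M^p.$$
So $\mathcal M$ is a finite-dimensional $\mathfrak{sl}_2$-module, and $\mathcal M^p$ has weight $n-2p$.

*Step 2: a filtration.* Let $\bar e$ be the endomorphism of $F_c/F_{c+2}$ induced by $e$. Its rank equals that of $e_c$ and does not depend on $F_{c+1}$. Let $\mathcal N_k\subset\mathcal M$ consist of the $f$ such that
$$q(e)\le q(S)\quad\text{and}\quad\operatorname{rank}\bar e\le k\qquad\text{for all }(F,e)\in SS(f).$$
By (F5a), $\mathcal N_k$ is spanned by the Euler obstructions it contains, and $\mathcal N_{-1}=0$.

Each of $E$ and $D$ is a pullback followed by a pushforward, along $H$-equivariant maps of flag varieties of $H$. Covectors on these varieties are elements of $\operatorname{Lie}H$, and pulling back a covector does not change that element. Suppose $(F,e)$ lies in $SS(Ef)$ or $SS(Df)$. By (F5b), $(F',e)\in SS(f)$ for some $F'$ that differs from $F$ only at $c+1$. Hence $\mathcal N_k$ is a submodule.

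*Step 3: the graded pieces.* Let $Y^p$ be the variety of $(F,e)\in T^*\mathcal F^p$ satisfying (5), $q(e)\le q(S)$ and $\operatorname{rank}\bar e=k$. The locus (5) is the union of the $Z_{S'}$, each of pure dimension $\dim\mathcal F^p$. We have $\mathrm{Eu}_{S'}\in\mathcal N_k\setminus\mathcal N_{k-1}$ exactly when $Y^p$ contains a dense open subset of $Z_{S'}$.

So the multiplicity of the weight $n-2p$ in $\mathcal N_k/\mathcal N_{k-1}$ is the number of $K$-orbits of irreducible components of $Y^p$ of dimension $\dim\mathcal F^p$.

The only condition in the definition of $Y^p$ that involves $F_{c+1}$ is
$$\operatorname{im}\bar e\subset F_{c+1}/F_{c+2}\subset\ker\bar e .$$
Thus $Y^p$ is empty unless $k\le p\le n-k$. In that range, replacing $F_{c+1}/F_{c+2}$ by $\operatorname{im}\bar e$ makes $Y^p$ a $K$-equivariant Grassmann bundle over $Y^k$. Its fibres have dimension
$$(p-k)(n-k-p)=p(n-p)-k(n-k)=\dim\mathcal F^p-\dim\mathcal F^k.$$

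Consequently the weights $n-2k,\ n-2k-2,\ \dots,\ 2k-n$ all have the same multiplicity in $\mathcal N_k/\mathcal N_{k-1}$, and no other weight occurs. This quotient is therefore zero or a multiple of the irreducible module of highest weight $n-2k$. In particular $E$ maps onto its weight space $n-2p$ whenever $k<n-p$.

*Step 4.* Let $p$ be such that $\mathcal F^p=\mathcal F_\lambda$. By induction on $k$, the operator $E$ maps $\mathcal N_k\cap\mathcal M^{p+1}$ onto $\mathcal N_k\cap\mathcal M^p$ for all $k<n-p$. Since $\dim F_c/F_{c+1}=n-p$, the hypothesis says that $\mathrm{Eu}_S\in\mathcal N_{n-p-1}$. ∎

**Lemma 5.** *Let $\eta$ be stable with infinitesimal character $\lambda$, and suppose $\langle\eta,\mathrm{Eu}_S\rangle\ne0$. Then $\eta$ has a nonzero translate whose infinitesimal character $\mu$ satisfies $q(\mu)\le q(S)$.*

*Proof.* Let $R$ be the largest real part of an entry of $\lambda$; keep it fixed. Suppose the hypothesis of Lemma 4 holds for some $c$ with $\operatorname{Re}c\le R-1$. By Lemmas 3 and 4 there is an orbit $S'$ with $q(S')\le q(S)$ and $\langle T_c\eta,\mathrm{Eu}_{S'}\rangle\ne0$. Pass to $(T_c\eta,S')$ and repeat.

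Each step raises one entry of the infinitesimal character by $1$ and keeps all real parts at most $R$. So the process stops, at a nonzero translate of infinitesimal character $\mu$ and an orbit $S''\subset\mathcal F_\mu$ with $q(S'')\le q(S)$.

For every $c$ with $\operatorname{Re}c\le R-1$, the map $e_c$ is now injective somewhere on $Z_{S''}$, hence on a dense open subset. Only finitely many $c$ impose a condition. Choose $(F,e)\in Z_{S''}$ at which all these maps are injective.

If $v\in F_c\setminus F_{c+1}$ and $\operatorname{Re}c\le R-j$, then $e^jv\ne0$. Since $e$ preserves the eigenspaces of $t$, it follows that
$$\ker e^j\subset\sum_{\operatorname{Re}c>R-j}F_c .$$
For any $e'\in\mathfrak n(F)$, the right side is killed by $(e')^j$, because $F_c=0$ when $\operatorname{Re}c>R$. So $\operatorname{rank}(e')^j\le\operatorname{rank}e^j$ for all $j$. Hence $q(\mu)=q(e)\le q(S'')\le q(S)$. ∎

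### Conclusion

*Proof of Theorem B.* We check that $\eta$ satisfies (2).

First suppose $h(\phi)\ge h(\phi_\psi)$. By Lemma 2(a), every orbit $S_{\phi'}$ in the boundary of $S_\phi$ has $h(\phi')>h(\phi_\psi)$. By (i), such an $\eta_{\phi'}$ does not occur in $\eta$. So $\langle\eta,\mathrm{Eu}_{S_\phi}\rangle$ is the coefficient of $\eta_\phi$ in $\eta$. By (i) again, this is $1$ for $\phi=\phi_\psi$ and $0$ otherwise.

Now suppose $h(\phi)<h(\phi_\psi)$ and $\langle\eta,\mathrm{Eu}_{S_\phi}\rangle\ne0$. Take $\mu$ from Lemma 5. Then (ii), Lemma 5 and Lemma 2(b) give
$$h(\phi_\psi)\le q(\mu)\le q(S_\phi)\le h(\phi),$$
a contradiction. ∎

*Proof of Theorem A.* Apply Theorem B to $\eta_\psi^{\rm Mok}$, using Proposition 1. ∎

## 6. Pure inner forms

For completeness we recall the formal deduction of the second theorem of [AM]. This section follows [AM] and uses only ordinary endoscopy.

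Let $\delta$ be a pure inner form of $G$, with Kottwitz sign $\kappa(\delta)$. Represent an element of the component group of $\psi$ by an element $s$ with $s^2=1$. Then $\psi$ factors through a parameter $\psi'$ of the endoscopic group $G'$ attached to $s$, which is a product of at most two quasisplit unitary groups. Mœglin and Renard define $\eta^{\rm MR}_\psi(s)$ by declaring $\kappa(\delta)\eta^{\rm MR}_\psi(s)$ to be the transfer of $\eta^{\rm Mok}_{\psi'}$ to $G(\mathbb R,\delta)$. Let $\eta_\psi^{\rm ABV}(\delta)(s)$ be the ABV character of $G(\mathbb R,\delta)$ attached to $(\psi,s)$.

**Corollary.** *We have $\kappa(\delta)\,\eta^{\rm MR}_\psi(s)=\eta_\psi^{\rm ABV}(\delta)(s)$. In particular the Mœglin–Renard and ABV packets agree for every $\mathrm U(p,q)$.*

*Proof.* Both stable characters of $G'$ are tensor products over its factors. So Theorem A gives $\eta^{\rm Mok}_{\psi'}=\eta^{\rm ABV}_{\psi'}$.

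Ordinary transfer and the ABV lifting both send $\eta_{\phi'}$ to $\kappa(\delta)\sum_\tau\tau(s)M(\phi,\tau)$. Here $\phi$ is the image of $\phi'$, and $\tau$ runs over the characters of its component group that belong to $\delta$. For transfer this is [Ka, Prop. 5.10], extended by parabolic induction, with the two parametrizations of L-packets identified by [AM2, Thm. 1.1]. For lifting it is [ABV, Prop. 26.7]. So the two maps agree.

Finally, the lifting of $\eta^{\rm ABV}_{\psi'}$ is $\eta_\psi^{\rm ABV}(\delta)(s)$ by [ABV, Thm. 26.25]. ∎
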